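\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathbf m}
\newcommand{\h}{\mathbf h}
\newcommand{\op}{\mathrm{op}}
\newcommand{\row}{\mathrm{row}}

\begin{document}

\title[Small unitary 2-designs in every dimension]{Reaching the Clifford exponent for weighted unitary 2-designs in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unitary $2$-designs replace the Haar measure on $U(d)$ by a finite average. They have at least $d^4-2d^2+2$ elements, and subgroups of the Clifford group provide examples with $d^5-d^3$ elements when $d$ is a prime power. For general $d$, the known upper bound is of order $d^8$. We show that exact, positively weighted unitary $2$-designs with $d^{5+o(1)}$ elements exist in every dimension. The construction combines nearly flat unitaries obtained from finite quantum dilogarithms, sparse unitaries that correct their moments, and diagonal phases obtained from Sidon and Behrend sets.
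\end{abstract}

\maketitle

\section{Introduction}

About twenty years ago, unitary designs entered quantum information theory as finite substitutes for the Haar measure \cite{DCEL,GAE}. Designs of strength two are used for fidelity estimation \cite{DCEL}, process tomography \cite{Scott} and non-malleable encryption \cite{ABW}, where their size determines the number of measurement outcomes or the number of keys. Gross, Audenaert and Eisert \cite{GAE} raised the problem of finding the smallest $2$-designs in $U(d)$ and proved the lower bound $d^4-2d^2+2$. If $d$ is a prime power, then a subgroup of the Clifford group gives a design with $d^5-d^3$ elements \cite{Chau,GAE}.

Much less is known in other dimensions. Finite groups yield $2$-designs only for a sparse set of values of $d$ \cite{BNRT}, and weights do not remove this obstruction \cite{Anand}. There are explicit designs in every dimension \cite{BNOZ,Kaposi}, but as far as we know, the best general bound on the size in the literature is still the bound $O(d^8)$ of Roy and Scott for weighted designs \cite{RS}. Even a count of parameters suggests no less than $d^6$, because there are on the order of $d^8$ equations and each unitary has $d^2$ degrees of freedom. This leaves the question of whether the exponent five is special to dimensions that carry a finite field.

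Here we show that it is not. For every $d\ge2$, we obtain an exact $2$-design with positive weights and at most
$$d^5\exp\big(C\sqrt{\log d}\,\big)$$
elements, where $C$ is an absolute constant. The proof involves random choices and the weights are unequal. We do not close the gap between the exponents four and five.

Bodmann and Haas \cite{BH}, followed by Jasper and Mixon \cite{JM}, completed flat vectors with Sidon phases to weighted projective $2$-designs by adjoining basis vectors. We use this division into a flat and a sparse part for matrices. The new difficulty is that diagonal phases leave the products of entries around rectangles unchanged. We control these products with the finite quantum dilogarithms of Radchenko and Wheeler \cite{RW1}, which take the place of Gauss sums. More precisely, we need a Galois conjugate of such a function that is unimodular away from zero. Its existence is predicted by the conjectures of Stark and of Evans and Gannon, see \cite{AFK,EG}, and reciprocity laws for these values are the subject of the preprint \cite{RW2}. We claim no priority for this step, but derive the case we need from the identities in \cite{RW1}.

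Section~\ref{sec:prelim} reduces the design property to conditions on $O(d^4)$ moments. In Section~\ref{sec:families}, we construct nearly flat unitaries and then sparse unitaries with prescribed moments. The two families are combined in Section~\ref{sec:designs}.

\section{Preliminaries}\label{sec:prelim}

We assume that $d$ is large and write $\ell=\log d$ and $e(z)=e^{2\pi iz}$. The letter $C$ denotes absolute constants. For a matrix, $\|\cdot\|_\infty$ is the largest magnitude of an entry, $\|\cdot\|_{\row}$ is the largest Euclidean norm of a row, and $\|\cdot\|_{\op}$ is the operator norm.

\begin{defn}
An \emph{ensemble} is a finitely supported probability measure on $U(d)$. It is a \emph{weighted unitary $2$-design} if it gives $U\otimes U\otimes\overline U\otimes\overline U$ the same mean as the Haar measure.
\end{defn}

A \emph{cell} is a matrix position $i=(x,y)$. Cells $i=(x,y)$ and $j=(x',y')$ are \emph{independent} if $x\ne x'$ and $y\neq y'$, in which case they span the \emph{rectangle} $B=\{x,x'\}\times\{y,y'\}$.

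\begin{defn}
The \emph{moment} of $U\in U(d)$ is the triple $\m(U)=(a,b,c)$ given by
$$a(i,j)=|U_i|^2|U_j|^2,\qquad b(i)=|U_i|^2,\qquad c(B)=\operatorname{Re}\,U_{xy}U_{x'y'}\overline{U_{xy'}U_{x'y}},$$
where $a(i,j)$ is set to zero unless $i$ and $j$ are independent. The moment of an ensemble is the mean of $\m(U)$. We write $\h$ for the Haar mean and $\mathcal E$ for the real span of all $\m(U)-\h$. Triples are measured in the norm
$$\|(a,b,c)\|=\max\big\{d^2\|a\|_\infty,\ d^{3/2}\|a\|_{\row},\ d\|a\|_{\op},\ d^2\|b\|_\infty,\ d^3\|c\|_\infty\big\}.$$
A triple is \emph{invariant} if it is fixed by all permutations of the rows and of the columns.
\end{defn}

These permutations preserve $\mathcal E$ and the norm. The norm of a triple is at most $d^3$ times its largest entry. For $x\ne x'$, unitarity gives
\begin{equation}\label{eq:unitarity}
|U_{xy}|^2|U_{x'y}|^2=b(x,y)-\sum_{y'\neq y}a\big((x,y),(x',y')\big)=-\sum_{y'\ne y}c\big(\{x,x'\}\times\{y,y'\}\big),
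\end{equation}
and likewise with rows and columns exchanged. In particular,
\begin{equation}\label{eq:kurt}
4\sum_Bc(B)=\sum_i|U_i|^4-d.
\end{equation}
Let $\mathcal T$ be the space of real symmetric matrices $a$, supported on independent pairs of cells, whose sum over any one of the four indices $x,y,x',y'$ is zero. If $(a,b,c)\in\mathcal E$, then $b$ has zero row and column sums. If also $b=0$ and $c=0$, then $a\in\mathcal T$ by \eqref{eq:unitarity}. Hence an invariant element of $\mathcal E$ is determined by the constant value of $c$.

\begin{defn}
A \emph{pattern} $\pi$ is a set of $\lfloor d/2\rfloor$ rectangles, no two of which share a row or a column. A unitary is \emph{sparse} if it is supported on the rectangles of a pattern and, for odd $d$, the cell in the remaining row and column.
\end{defn}

The next theorem converts ensembles into designs. The combination of a parabola with a Behrend set in its proof is a technique of Ruzsa \cite{Ruzsa}.

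\begin{thm}\label{thm:phases}
If an ensemble with moment $\h$ consists of $M_1$ arbitrary and $M_2$ sparse unitaries, then there is a weighted unitary $2$-design of size at most $CM_1d^4+M_2d^2e^{C\sqrt\ell}$.
\end{thm}

\begin{proof}
Call $U_{i_1}U_{i_2}\overline{U_{i_3}U_{i_4}}$ \emph{balanced} if $\{i_1,i_2\}$ and $\{i_3,i_4\}$ have the same multiset of rows and the same multiset of columns. Unbalanced monomials have Haar mean zero. By \eqref{eq:unitarity} and $|U_{xy}|^4=|U_{xy}|^2-\sum_{x'\ne x}|U_{xy}|^2|U_{x'y}|^2$, the real part of each balanced monomial is a linear function of $\m(U)$. After we symmetrize the ensemble under $U\mapsto\overline U$, all balanced monomials therefore have their Haar means. They are unchanged when $U$ is multiplied on either side by diagonal unitaries, so it remains to remove the unbalanced ones by such phases.

For arbitrary $U$, take a prime $d\le p\le2d$ and multiply row $x$ by $e((ux+vx^2)/p)$, with $(u,v)$ uniform modulo $p$. Treat the columns independently in the same way. This suffices because $\{(x,x^2)\}$ is a Sidon set modulo $p$.

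For sparse $U$, we use a set $Z$ of $d$ positive integers below $e^{C\sqrt\ell}$ in which no element is a nontrivial convex combination of elements of $Z$ with common denominator at most $12$. Following Behrend \cite{Behrend}, one takes integers with $\lceil\sqrt\ell\rceil$ digits in base $12L$, all less than $L=\lceil e^{2\sqrt\ell}\rceil$, whose digit vectors lie on a common sphere. Assign distinct labels $z\in Z$ to the blocks of $U$, and choose a prime $p$ between $24\max Z$ and $48\max Z$. In the block labeled $z$, put $\theta=e((uz+vz^2)/p)$ and multiply the two rows by $\zeta_1\theta^3,\zeta_2$ and the two columns by $\zeta_3\theta^3,\zeta_4\theta^{-1}$. Here $\zeta_1,\dots,\zeta_4$ are independent uniform cube roots of unity, common to all blocks. A block of size one uses the first row and column factors. The positions $11,12,21,22$ thus receive the exponents $6,2,3,-1$.

Consider a monomial with nonzero mean, and let $z_1,\dots,z_4$ be the labels of its cells. Because of the $\zeta_k$, there are two cases, up to reordering and conjugation. In the first, the positions are $11,22,12,21$. Then $6z_1=z_2+2z_3+3z_4$, so all labels agree and the monomial is balanced. In the second, $i_1,i_3$ have the same position, with exponent $k$, and $i_2,i_4$ have the same position, with exponent $k'$, where $|k|\ge|k'|$. Then
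$$k(z_1-z_3)=k'(z_4-z_2),\qquad k(z_1^2-z_3^2)\equiv k'(z_4^2-z_2^2)\pmod p.$$
If $z_1=z_3$, the monomial is balanced. Otherwise $z_2\ne z_4$ and $z_1+z_3=z_2+z_4$, so $2kz_1=(k-k')z_2+(k+k')z_4$. The choice of $Z$ forces $k=k'$, and then $i_1=i_4$ and $i_2=i_3$.
\end{proof}

We say that an event holds \emph{with high probability} if its complement has probability at most $d^{-A}$, for a sufficiently large fixed $A$. We use the matrix Bernstein inequality in the following form.

\begin{thm}[{\cite[Theorem 1.6]{Tropp}}]\label{thm:bern}
Let $X_k$ be independent random matrices with dimensions at most $d^4$ and $\|X_k\|_{\op}\le L$. If $v$ bounds the operator norms of $\sum\E X_kX_k^*$ and $\sum\E X_k^*X_k$, then with high probability
$$\Big\|\sum(X_k-\E X_k)\Big\|_{\op}\le C\big(\sqrt{v\ell}+L\ell\big).$$
In particular, $\|\sum X_k\|_{\op}\le2\|\sum\E X_k\|_{\op}+CL\ell$ with high probability if the $X_k$ are positive semidefinite.
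\end{thm}

\section{Families of nearly flat and sparse unitaries}\label{sec:families}

We first recall what we need from \cite{RW1}, written in terms of lattices. Let $N\geq1$, let $\eps>1$ be a root of $X^2-(N+2)X+1$, and put $K=\Q(\eps)$ and $\Lambda_0=\Z[\eps]$. For $\omega$ in the upper half-plane, let $x\mapsto x_\omega$ be the $\Q$-linear map on $K$ with $1\mapsto1$ and $\eps\mapsto\omega$. For a lattice $\Lambda\subset K$ with $\Lambda\cap\Q=\beta\Z$, $\beta>0$, and for $x\in K\setminus\Lambda$, set
$$\varpi_{\Lambda,x}(\omega)=\prod_{z\in(x+\Lambda)/\beta\Z,\ \operatorname{Im}z_\omega>0}\big(1-e(z_\omega/\beta)\big).$$
If $\eta$ is a positive power of $\eps$ with $\eta\Lambda=\Lambda$, put $\eta\cdot\omega=(\eta\eps)_\omega/\eta_\omega$ and
$$\Psi_{\Lambda,\eta}(x)=\lim_{\omega\to\eps}\frac{\varpi_{\Lambda,\eta x}(\omega)}{\varpi_{\Lambda,x}(\eta\cdot\omega)}.$$
To compare with \cite{RW1}, write $\Lambda=\beta(\Z\tau+\Z)$ with $\tau$ larger than its conjugate, and let $\gamma$ be the matrix of $\eta$ in the basis $\tau,1$. Its lower left entry is positive, and the quotient above is the modular quantum dilogarithm $\Phi_{\gamma,m,n}((\eta x)_\omega/\beta;\tau_\omega)$ for suitable integers $m,n$. This function continues meromorphically to $\omega=\eps$, with zeros and poles only at lattice points \cite[\S2.2]{RW1}. The limit is therefore finite and nonzero.

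The definition is invariant under scaling $\Lambda$ and $x$ by a positive rational number. It also gives
\begin{equation}\label{eq:dist}
\Psi_{\Lambda,\eta\eta'}(x)=\Psi_{\Lambda,\eta}(\eta'x)\Psi_{\Lambda,\eta'}(x),\qquad
\Psi_{\Lambda',\eta}(x)=\prod_{y\in\Lambda'/\Lambda}\Psi_{\Lambda,\eta}(x+y)
\end{equation}
for $\Lambda\subset\Lambda'$, whenever the terms are defined. The first identity is telescoping, and the second holds already for $\varpi$, because $\prod_{j\bmod n}(1-e(j/n)X)=1-X^n$. We abbreviate $\Psi=\Psi_{\Lambda_0,\eps}$. In this case $\Phi_\gamma$ is Faddeev's function $\Phi_S$, and the formula $\overline{\Phi_{S,0,0}(z;\tau)}=\Phi_{S,1,1}(-\bar z;\bar\tau)^{-1}$ of \cite[\S2.1]{RW1} gives
\begin{equation}\label{eq:real}
\overline{\Psi(x)}=\Psi(-x)^{-1}\qquad\text{if }\eps x\equiv x\pmod{\Lambda_0}.
\end{equation}

\begin{thm}[{\cite[Theorems 1 and 2]{RW1}}]\label{thm:RW}
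Let $G=(\eta-1)^{-1}\Lambda/\Lambda$. There are a $24$th root of unity $\mu$ and a nondegenerate symmetric bicharacter on $G$, with Fourier transform $\widehat g(u)=|G|^{-1/2}\sum_x\langle x;u\rangle g(x)$, such that the following holds. The numbers $F^\pm(0)=\eta^{\pm1/2}$ and $F^\pm(x)=\mu\Psi_{\Lambda,\eta}(x)$, $x\ne0$, are algebraic, each $F^+(x)F^-(-x)$ is a root of unity, $\widehat{F^+}=\mu/F^-$, and for $(u,v)\ne(0,0)$,
\begin{equation}\label{eq:pent}
\frac1{\sqrt{|G|}}\sum_{x\in G}\langle x;u\rangle\frac{F^+(x)}{F^-(x+v)}=\frac{F^+(u+v)}{F^-(u)F^-(v)}.
\end{equation}
\end{thm}

\subsection{A dilogarithm construction: $O(d)$ nearly flat unitaries}

We begin with a Frobenius congruence, modeled on those in the theory of complex multiplication. Fix an odd prime $p$ and a $p$-adic absolute value $|\cdot|_p$ on $\overline\Q$. We write $\alpha\sim\alpha'$ if $|\alpha/\alpha'-1|_p<1$. Note that $\alpha^p\sim1$ implies $\alpha\sim1$.

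\begin{lemma}\label{lem:floor}
In Theorem~\ref{thm:RW}, suppose that the $p$-part of $G$ is cyclic and that $v\in G$ has order $p$ and satisfies $|F^+(v)|_p=1$. Then $F^+(x+v)\sim F^+(x)$ for all $x\notin\Z v$.
\end{lemma}

\begin{proof}
We first claim that if $|g|_p\le1$ and $|\widehat g|_p\le1$ on $G$, then the reduction of each function $j\mapsto g(x+jv)$ is a polynomial in $j$ of degree at most $(p-1)/2$. Let $z$ generate the $p$-part of $G$, let $P$ be its order, and put $\zeta=e(1/P)$ and $Q(X)=\sum_{j=0}^{P-1}g(x+jz)X^j$. Fourier inversion on the part of $G$ prime to $p$ gives $|Q(\zeta^j)|_p\le|P|_p^{1/2}$ for all $j$. Put $[r]!=\prod_{j=1}^r(1-\zeta^j)$. In the Newton expansion $Q=\sum_rQ_r\prod_{j<r}(X-\zeta^j)$, the coefficient $Q_r$ is a sum of terms $Q(\zeta^j)/([j]!\,[r-j]!)$ times roots of unity. Since Gaussian binomial coefficients are integral, $|Q_r|_p\le|P|_p^{1/2}/|[r]!|_p$. As $|[(P-1)/2]!|_p=|P|_p^{1/2}$, the reduction of $Q$ is divisible by $(X-1)^{(P-1)/2}$. Modulo $X^P-1=(X-1)^P$, it is therefore annihilated by $(X^{P/p}-1)^{(p+1)/2}$, which proves the claim.

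Now let $R(x)=F^+(x)/F^-(x+v)$ and $R'(x)=F^+(x+v)/F^-(x)$. By \eqref{eq:pent} and Fourier inversion, $|\widehat R(u)|_p=|R'(u)|_p$ and $|\widehat{R'}(u)|_p=|R(-u)|_p$. Since $\eta$ is a unit, $|RR'|_p=1$, and the product of $|R|_p$ over each coset of $\Z v$ is one. Let $M\ge1$ be the largest value of $|R|_p$ and $|R'|_p$, attained by $R$, say. Applying the claim to a multiple of $R$ shows that $|R|_p=M$ on more than half of some coset. On the rest of that coset $|R|_p\ge1/M$, so $M=1$.

The claim now applies to both $R$ and $R'$. On a coset other than $\Z v$, their reductions are polynomials whose product has degree less than $p$ and takes the value one at $p$ points. Hence the reduction of $R$ is constant there. Its $p$th power is the product over the coset, which is one.
\end{proof}

From now on, $G$ denotes the group $(\eps-1)^{-1}\Lambda_0/\Lambda_0$, which has order $N$.

\begin{lemma}\label{lem:frob}
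Let $p\nmid2N(N+4)$ be inert in $K$, with $\eps^{(p+1)/2}\equiv-1\pmod p$. Then $\big(\Psi(x)^{p^2}/\Psi(px)\big)^{p+1}\sim1$ for all nonzero $x\in G$.
\end{lemma}

\begin{proof}
Consider the lattices that agree with $\Lambda_0$ at all primes other than $p$. We use their usual description as a tree, as in \cite{Kohel}. The completion of such a lattice $\Lambda$ is free of rank one over an order $\mathcal O_j=\Z_p+p^j\Z_p[\eps]$, and we call $j$ its level. If $j\ge1$, exactly one of its $p+1$ superlattices of index $p$ has level $j-1$; we denote it by $\Lambda^+$. The others, and all of them if $j=0$, are lattices $\Lambda'$ of level $j+1$ with $(\Lambda')^+=p^{-1}\Lambda$.

Put $\eta=\eps^{(p+1)/2}$ and define $k\ge1$ by $\Z_p[\eta]=\mathcal O_k$, so that $\eta+1\in p\mathcal O_{k-1}$. The torsion prime to $p$ is the same in all the groups $K/\Lambda$, so we may regard $x$ as an element of each. For $\Lambda$ of level at most $k$, write $\psi(\Lambda)=\Psi_{\Lambda,\eta^2}(x)$. We claim that
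\begin{equation}\label{eq:up}
\psi(\Lambda^+)\sim\psi(\Lambda)^p\qquad\text{at the levels }1,\dots,k.
\end{equation}
At level $k$, the $p$-part of $(\eta^2-1)^{-1}\Lambda/\Lambda$ is isomorphic to $\Z_p[\eta]/(\eta+1)$, hence cyclic. It contains a generator $v$ of $\Lambda^+/\Lambda$, and $\eta v=-v$. The first identity in \eqref{eq:dist} gives $\Psi_{\Lambda,\eta^2}(v)=\Psi_{\Lambda,\eta^2}(-v)$, so this number is a root of unity by Theorem~\ref{thm:RW}. Lemma~\ref{lem:floor} and the second identity in \eqref{eq:dist} now give \eqref{eq:up}.

At a level below $k$, that second identity gives
$$\prod_{[\Lambda':\Lambda]=p}\psi(\Lambda')=\psi(\Lambda)^p\,\psi(p^{-1}\Lambda).$$
Raise this equation to the $p$th power. By downward induction, each $\Lambda'$ of higher level contributes $\psi(\Lambda')^p\sim\psi(p^{-1}\Lambda)$. At a positive level there are $p$ such lattices, and \eqref{eq:up} follows. At level zero there are $p+1$, and we obtain $\psi(p^{-1}\Lambda_0)\sim\psi(\Lambda_0)^{p^2}$. Since $\psi(\Lambda_0)=\Psi(x)^{p+1}$ and $\psi(p^{-1}\Lambda_0)=\Psi(px)^{p+1}$, this is the assertion.
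\end{proof}

\begin{prop}\label{prop:unimod}
Suppose that $N+4$ is divisible by $5$ but not by $25$. There is a function $f$ on $G$ with $f(0)=-\eps^{-1/2}$, $|f(x)|=1$ for $x\ne0$, and $|\widehat f|=|f|$, such that the functions $h_v(x)=f(x)\overline{f(x+v)}$ satisfy
\begin{equation}\label{eq:amb}
\widehat{h_v}(u)=f(u+v)\overline{f(u)f(v)}\qquad(v\ne0).
\end{equation}
\end{prop}

\begin{proof}
Let $L\subset\mathbb C$ be a finite Galois extension of $\Q$ containing the values of $\Psi$ on $G\setminus\{0\}$ and the roots of unity of order $24N(N+4)$. Choose $\sigma\in\operatorname{Gal}(L/\Q)$ which squares the roots of unity in $L$ of $5$-power order and fixes those of order prime to $5$. Then $\sigma$ fixes $\sqrt N$, $\mu$ and the bicharacter, and it negates $\sqrt{N+4}$. Since $2\sqrt\eps=\sqrt N+\sqrt{N+4}$, we have $\sigma\sqrt\eps=-1/\sqrt\eps$. Let $\iota$ denote complex conjugation and put $\rho=\iota\sigma$.

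By Chebotarev's theorem, each of $\sigma$ and $\rho$ is the Frobenius element of infinitely many primes of $L$. The large rational primes $p$ below them satisfy the hypotheses of Lemma~\ref{lem:frob}, with $p\equiv1$ and $p\equiv-1\pmod N$, respectively. Fix $x\ne0$. A congruence modulo infinitely many primes is an equality, so the numbers
$$\xi=\sigma^2\Psi(x)/\Psi(x),\qquad\xi'=\rho^2\Psi(x)/\Psi(-x)$$
satisfy $\sigma\xi=1/\xi$ and $\rho\xi'=1/\xi'$. Hence $\sigma^{2j}\Psi(x)=\xi^j\Psi(x)$, and $\xi$ is a root of unity. Our choice of $\sigma$ then forces $\xi=\pm1$.

Put $f=\sigma F^+$ and $r(x)=|f(x)|^2=\sigma\Psi(x)\cdot\iota\sigma\Psi(x)$. By \eqref{eq:real},
$$\sigma r(x)=\sigma^2\Psi(x)\cdot\iota\rho^2\Psi(x)=\xi\,\overline{\xi'}.$$
Thus $\rho r(x)=\xi\xi'$ is inverted by $\rho$, and consequently $\rho r(x)=1/r(x)$. Also $1/r(x)=r(-x)$ by Theorem~\ref{thm:RW}.

Next, apply $\sigma$ to \eqref{eq:pent} and use Parseval's identity in $u$. With $r(0)=1/\eps$, we get $(r*r)(-v)=r(-v)(r*r)(v)$ for $v\ne0$. In terms of $Z(v)=\sum_{x\ne0,v}r(x)r(v-x)$, this reads
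$$r(v)Z(-v)-Z(v)=2\eps^{-1}(r(v)-1).$$
Applying $\rho$ and multiplying by $-r(v)$ gives the same equation with $\eps$ in place of $\eps^{-1}$. Therefore $r(v)=1$. It follows that $1/\sigma F^-=\overline f$ on all of $G$, and the remaining statements are the conjugates of those in Theorem~\ref{thm:RW}.
\end{proof}

We turn this function into the first family of unitaries.

\begin{thm}\label{thm:flat}
There is an ensemble of $O(d)$ unitaries in $U(d)$, each with $\sum_i|U_i|^4=1+o(1)$, whose moment is within distance $C/d$ of an invariant triple.
\end{thm}

\begin{proof}
Choose $d\le N\le d+9$ as in Proposition~\ref{prop:unimod} and a set $X\subset G$ of size $d$. Put $\kappa=1-1/\eps=1-O(1/N)$. By \eqref{eq:amb}, $|\widehat{h_v}|^2$ equals $1-\kappa$ at $0$ and $-v$, and one elsewhere. For $v,v'\ne0$ and any $s$, Fourier inversion gives
\begin{gather}
\sum_xh_v(x)=-\kappa,\qquad\sum_xh_v(x)\overline{h_v(x+v')}=-\kappa\big(1+\overline{\langle v;v'\rangle}\big),\label{eq:cyc}\\
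\sum_{x,y}h_v(x)h_v(y)\overline{h_v(x+y-s)}=\sqrt N\sum_u|\widehat{h_v}(u)|^2\,\widehat{h_v}(u)\overline{\langle s;u\rangle}=Nh_v(s)+O(\sqrt N).\label{eq:triple}
\end{gather}

For $s\in G$, the matrix $(N^{-1/2}f(x-y+s))$ has the eigenvalue $\widehat f(0)$ on constant vectors, and its other eigenvalues are unimodular. Add a row and a column indexed by $\infty$, with entries $\sqrt{\kappa/N}$ and corner $-\overline{\widehat f(0)}$. The result is a unitary $W_s$. Let $W_*=(N^{-1/2}\langle x;y\rangle)$ be the Fourier matrix.

Choose $W$ uniformly among these $N+1$ matrices, and let $S$ be the set of its at most ten indices outside $X$. Let $V=\operatorname{diag}(\zeta_k)_{k\in S}$ have independent uniform fourth roots of unity on its diagonal. We remove $S$ by the standard feedback formula
$$U=W_{XX}+W_{XS}V(I-W_{SS}V)^{-1}W_{SX}.$$
This matrix is unitary: if $z'=V(I-W_{SS}V)^{-1}W_{SX}z$, then $W(z,z')=(Uz,V^{-1}z')$. The entries of $w=\sqrt NW$ have magnitude at most one, and
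$$\sqrt N\,U_{xy}=w_{xy}+\sum_{r\ge1}g^{(r)}_{xy},\qquad g^{(1)}_{xy}=\frac1{\sqrt N}\sum_{k\in S}\zeta_kw_{xk}w_{ky},$$
where $g^{(r)}$ is homogeneous of degree $r$ in $V$ and bounded by $(10/\sqrt N)^r$. This gives $\sum_i|U_i|^4=1+o(1)$. By invariance under $V\mapsto iV$, only the terms of order zero and those containing a single product $g^{(1)}\overline{g^{(1)}}$ contribute to $N^2a$, $Nb$ and $N^2c$, up to $O(N^{-2})$. For $W_*$, which has weight $1/(N+1)$, only order zero matters. In an average over $s$, any factor $|w_{xy}|^2$ may be replaced by one at the cost of $O(1/N)$. It follows at once that $Nb$ is constant up to $O(N^{-2})$.

For $c$, the order-zero terms of the $W_s$ sum to $-\kappa(1+\langle x-x';y-y'\rangle)$ by \eqref{eq:cyc}, while $W_*$ contributes $\langle x-x';y-y'\rangle$. Each term of order two has, up to symmetry, the form
$$N^{-1}|w_{xk}|^2\,w_{ky}w_{x'y'}\overline{w_{ky'}w_{x'y}}.$$
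Its mean over $s$ is $O(N^{-2})$, by the first identity in \eqref{eq:cyc} if $k=\infty$ and by the second otherwise. Hence $N^2c=-1/N+O(N^{-2})$.

For $a$, let $\Gamma((x,y),(x',y'))$ be the indicator of $x-y=x'-y'$. For $k\in G$, put $\Gamma_k=N^{-1}\sum_s\nu_s\nu_s^*$, where
$$\nu_s(x,y)=f(x-k+s)f(k-y+s)\overline{f(x-y+s)}.$$
The order-zero term and the two cross terms with $k=\infty$ each contribute $\Gamma/N$, apart from constants and $O(N^{-2})$. On independent pairs, we obtain
$$N^2a=\text{const}+\frac1N\Big(3\Gamma+2\operatorname{Re}\sum_{k\in G\setminus X}\Gamma_k\Big)+O(N^{-2}).$$
On $G\times G$, we have $\|\nu_s\|^2\le N^2$, and the inner products for distinct $s$ are $O(N)$ by \eqref{eq:triple}. Thus $\Gamma$ and the $\Gamma_k$ are positive semidefinite, with entries bounded by one and operator norm $O(N)$. Their rows consequently have norm $O(\sqrt N)$. These bounds persist after restriction to independent pairs of cells in $X\times X$, because each cell fails to be independent of fewer than $2d$ cells. Inserting the estimates in the definition of the norm completes the proof.
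\end{proof}

\subsection{A construction based on random patterns: $d^{3+o(1)}$ sparse unitaries}

For each rectangle $B=\{x,x'\}\times\{y,y'\}$ with $x<x'$ and $y<y'$, let $\Delta_B=(e_x-e_{x'})\otimes(e_y-e_{y'})$, a vector indexed by cells. Given a pattern $\pi$ and $t\in[-1,1]^\pi$, let $U_{\pi,t}$ be a sparse real orthogonal matrix whose squared entries on $B\in\pi$ are $\frac12(1+t_B\Delta_B)$. Then
$$\m(U_{\pi,t})=\m(U_{\pi,0})+L_\pi(t,tt^T),$$
where $L_\pi(\beta,\Sigma)\in\mathcal E$ is linear in the vector $\beta$ and the symmetric matrix $\Sigma$. If $b_0$ is the vector of squared entries of $U_{\pi,0}$, then the components of $L_\pi(\beta,\Sigma)$ are
$$b=\frac12\sum_{B\in\pi}\beta_B\Delta_B,\qquad c(B)=\frac14\Sigma_{BB}\mathbf 1_{B\in\pi},\qquad a=b_0b^T+bb_0^T+\frac14\sum_{B,B'\in\pi}\Sigma_{BB'}\Delta_B\Delta_{B'}^T,$$
with $a$ restricted to independent pairs.

A uniformly random pattern contains a given rectangle with probability $p_1=(2+o(1))d^{-3}$. It contains two given rectangles without a common row or column with probability $p_2=(4+o(1))d^{-6}$. We need two operators associated with this distribution. First, $\sum_B\Delta_B\Delta_B^T$ is $d^2$ times the orthogonal projection onto the arrays with zero row and column sums. Second, for $\phi\in\mathcal T$ put
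$$\mathcal R\phi=\sum_{B,B'}(\Delta_B^T\phi\Delta_{B'})\Delta_B\Delta_{B'}^T,$$
summed over ordered pairs without a common row or column. If $T$ exchanges the two row indices and $\lambda=d^2-3d+1$, then
\begin{equation}\label{eq:R}
\mathcal R=(\lambda I+T)^2,\qquad\mathcal R^{-1}=\frac{(\lambda^2+1)I-2\lambda T}{(\lambda^2-1)^2}.
\end{equation}
Indeed, for a $d\times d$ matrix $g$ with zero diagonal and zero row and column sums, and for $x\ne x'$,
$$\sum_{u,u'}\big(g(x,x')-g(u,x')-g(x,u')+g(u,u')\big)=\lambda g(x,x')+g(x',x),$$
where $u,u'$ are distinct and lie outside $\{x,x'\}$. We apply this to the row indices and to the column indices, noting that the two exchanges agree on $\mathcal T$.

\begin{lemma}\label{lem:inverse}
Let $E\in\mathcal E$ and $\delta=\|E\|$. There are a vector $\beta$ and a symmetric matrix $\Sigma$, indexed by all rectangles, such that $E=\E\,L_\pi(\beta|_\pi,\Sigma|_\pi)$ for a uniformly random pattern $\pi$. They satisfy $\|\beta\|_\infty\le C\delta/d$ and $\|\Sigma\|_\infty\le C\delta$, and $\|\Sigma|_\pi\|_{\op}\le C\delta\ell^2$ with high probability.
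\end{lemma}

\begin{proof}
Write $E=(a,b,c)$. The choices $\Sigma_{BB}=4c(B)/p_1$ and $\beta_B=2\Delta_B^Tb/(p_1d^2)$ reproduce $c$ and $b$ and obey the stated bounds. They contribute $O(\delta d^{-3})$ to each entry of $a$, because two independent cells lie in the same block with probability $p_1$ and in the support with probability $O(d^{-2})$. What remains of $E$ is a triple $(a',0,0)$ of norm $O(\delta)$, with $a'\in\mathcal T$.

Put $\phi=4p_2^{-1}\mathcal R^{-1}a'$ and $Y_{BB'}=\Delta_B^T\phi\Delta_{B'}$. Taking $\Sigma=Y$ off the diagonal reproduces $a'$. By \eqref{eq:R}, $\phi$ is the sum of $O(d^2)a'$ and a matrix with entries $O(\delta d^{-2})$. Since the matrix with columns $\Delta_B$ has operator norm $d$, we get
$$\|Y\|_\infty\le C\delta,\qquad\|Y\|_{\row}\le C\delta d^{3/2},\qquad\|Y\|_{\op}\le C\delta d^3.$$

We estimate the random restriction by sampling columns and then rows, as in \cite{RV}. Let $\mathcal I$ and $\mathcal J$ be independent lists of $Cd$ independent uniform rectangles. By the last part of Theorem~\ref{thm:bern}, with high probability the columns of $Y$ listed in $\mathcal J$ form a matrix with squared operator norm at most $C\delta^2d^3\ell$ and squared row norms at most $C\delta^2\ell$. Applying it again to the rows listed in $\mathcal I$ gives $\|Y_{\mathcal I\mathcal J}\|_{\op}\le C\delta\ell$.

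Number the rectangles of $\pi$ at random, and let $I,J$ be disjoint sets of at most $d/8$ numbers each. Their rectangles can be drawn by reading first $\mathcal I$ and then $\mathcal J$, rejecting those that share a row or column with one already accepted. Each draw is accepted with probability at least $1/17$, so the lists suffice with high probability. The $I\times J$ block of $\Sigma|_\pi$ is then a submatrix of $Y_{\mathcal I\mathcal J}$. Splitting into boundedly many pieces extends the bound $C\delta\ell$ to any fixed disjoint $I,J$. Finally, repeated bisection writes the off-diagonal part of $\Sigma|_\pi$ as a sum of $O(\ell)$ matrices, each a direct sum of such blocks and their transposes.
\end{proof}

Define the invariant triple
$$\mathbf s=\E\big[\m(U_{\pi,0})+L_\pi(0,\ell^{-2}I)\big]\in\h+\mathcal E.$$
Perturbations of $\mathbf s$ can be approximated with few sparse unitaries.

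\begin{prop}\label{prop:round}
For each $E\in\mathcal E$ with $\|E\|\le\ell^{-5}$, there is an ensemble of at most $\lceil d^3\ell^{12}\rceil$ sparse unitaries whose moment is within distance $\frac12\ell^{-5}$ of $\mathbf s+E$.
\end{prop}

\begin{proof}
Take $\beta,\Sigma$ from Lemma~\ref{lem:inverse} and a uniformly random $\pi$. With high probability, the matrix $\ell^{-2}I+(\Sigma-\beta\beta^T)|_\pi$ lies between $0$ and $2\ell^{-2}I$. In that case, let $t$ be Gaussian with this covariance and mean $\beta|_\pi$. Then $t\in[-1,1]^\pi$ with high probability. If either event fails, set $t=0$. This changes each entry of the expected moment by $O(d^{-10})$, so $\E\,\m(U_{\pi,t})$ is within distance $1/d$ of $\mathbf s+E$.

Average $M=\lceil d^3\ell^{12}\rceil$ independent copies of $(a,b,c)=\m(U_{\pi,t})$. All entries are bounded by one. A given entry of $b$, $a$ or $c$ is nonzero with probability $O(d^{-1})$, $O(d^{-2})$ or $O(d^{-3})$, respectively. By Theorem~\ref{thm:bern}, with high probability the corresponding sampling errors are at most $C\ell^{-11/2}$ times $d^{-2}$, $d^{-5/2}$ and $d^{-3}$. This controls every part of the norm except the operator norm.

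The matrix $a$ is symmetric with nonnegative entries, and its $i$th row sum is at most $d\,b(i)$. Hence $\|a\|_{\op}\le d$, and the row sums of $\E a^2$ are at most $d^2\,\E b(i)\le2d$. Theorem~\ref{thm:bern} bounds the sampling error in operator norm by $C(\sqrt{d\ell/M}+d\ell/M)\le C\ell^{-11/2}/d$, as required.
\end{proof}

On a smaller scale, moments can be prescribed exactly.

\begin{prop}\label{prop:exact}
There are a moment $\mathbf f$ of an ensemble and an absolute constant $C_0$ such that, for each $E\in\mathcal E$ with $\|E\|\le d^{-C_0}$, the triple $\mathbf f+E$ is the moment of an ensemble of $O(d^3\ell^2)$ sparse unitaries.
\end{prop}

\begin{proof}
Choose lists $\Pi_1$ and $\Pi_2$ of $\lceil d^3\ell^2\rceil$ and $\lceil d^2\ell^2\rceil$ independent uniform patterns. With high probability, every rectangle occurs in $\Pi_1$. For each $\pi$, the operators
$$b\mapsto\sum_{B\in\pi}(\Delta_B^Tb)\Delta_B,\qquad\phi\mapsto\sum_{B\ne B'\in\pi}(\Delta_B^T\phi\Delta_{B'})\Delta_B\Delta_{B'}^T$$
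are positive semidefinite of norm at most $16$, on the arrays with zero row and column sums and on $\mathcal T$, respectively. Their means are $p_1d^2I$ and $p_2\mathcal R$. By \eqref{eq:R} and Theorem~\ref{thm:bern}, we may assume that both sums over $\Pi_2$ are at least the identity. Let $\mathbf f$ be one half of the average of $\m(U_{\pi,0})+L_\pi(0,\frac14\mathbf 1\mathbf 1^T)$ over $\Pi_1$, plus one half of the average of $\m(U_{\pi,0})+L_\pi(0,\frac1{2d}I)$ over $\Pi_2$.

Call a quantity \emph{small} if it is at most $d^C\|E\|$. For $\pi\in\Pi_1$, use the two vectors $t=\pm((\frac14+\delta_{\pi,B})^{1/2})_{B\in\pi}$ with equal weights. Since every rectangle occurs, small numbers $\delta_{\pi,B}$ reproduce the $c$-component of $E$. The remaining error is a small element of $\mathcal E$ with $c=0$. Inverting the first sum of operators gives small vectors $\beta^\pi$, $\pi\in\Pi_2$, which reproduce its $b$-component. The error left after this lies in $\mathcal T$. Inverting the second sum gives small symmetric matrices $\Sigma^\pi$ with zero diagonal which reproduce it.

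It remains to realize the mean $\beta^\pi$ and second moment $\frac1{2d}I+\Sigma^\pi$ for each $\pi\in\Pi_2$. With $n=\lfloor d/2\rfloor$, this is done by the $2n$ equally weighted vectors
$$t=\beta^\pi\pm\sqrt n\,\Big(\frac1{2d}I+\Sigma^\pi-\beta^\pi(\beta^\pi)^T\Big)^{1/2}e_B,\qquad B\in\pi.$$
If $C_0$ is large, all square roots exist and all vectors lie in $[-1,1]^\pi$.
\end{proof}

\section{Weighted unitary $2$-designs}\label{sec:designs}

The sum $\sum_i|U_i|^4$ is below its Haar mean for nearly flat unitaries and far above it for sparse ones. This leaves room for a sparse part of weight about $2/d$. We spend that weight in geometrically decreasing portions, each correcting the error of the previous one, in the manner of Gross's golfing scheme \cite{Gross}.

\begin{thm}\label{thm:main}
For every $d\ge2$, there is a weighted unitary $2$-design in $U(d)$ with at most $d^5\exp(C\sqrt{\log d})$ elements.
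\end{thm}

\begin{proof}
Designs exist in every dimension by Carath\'eodory's theorem, so we may assume that $d$ is large. Take the ensemble of Theorem~\ref{thm:flat}, and let $\mathbf g$ be the average of its moment over all row and column permutations. The moment is within distance $C/d$ of $\mathbf g$. Average $\lceil\ell^{12}\rceil$ independently permuted copies of the ensemble. Theorem~\ref{thm:bern}, applied to the entries, to the rows of $a$ and to $a$ itself, yields an ensemble of $O(d\ell^{12})$ unitaries with moment $\mathbf g+E_0$, where $\|E_0\|\le C\ell^{-11/2}/d$.

The Haar mean of $\sum_i|U_i|^4$ is $2d/(d+1)$. By \eqref{eq:kurt}, the value of $c$ is $-(1+o(1))d^{-3}$ for $\h$ and $-(1+o(1))d^{-4}$ for $\mathbf g-\h$. For $\mathbf s$ it is $-p_1(1-\ell^{-2})/4$, so for $\mathbf s-\h$ it is $(\frac12+o(1))d^{-3}$. Invariant elements of $\mathcal E$ are determined by this value. Hence
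\begin{equation}\label{eq:balance}
(\mathbf g-\h)+w(\mathbf s-\h)=0\qquad\text{for some }w=(2+o(1))/d.
\end{equation}

Put $w_j=2^{-j}w$ and $D_0=E_0+d^{-10}(\mathbf f-\h)$, with $\mathbf f$ from Proposition~\ref{prop:exact}. Since every moment has norm at most $d^3$, we have $\|D_0\|\le w_1\ell^{-5}$. Suppose that $D_{j-1}\in\mathcal E$ satisfies $\|D_{j-1}\|\le w_j\ell^{-5}$. Proposition~\ref{prop:round}, applied to $-D_{j-1}/w_j$, gives an ensemble of sparse unitaries with moment $\mathbf s_j$ such that
$$D_j=D_{j-1}+w_j(\mathbf s_j-\mathbf s)$$
satisfies $\|D_j\|\le w_{j+1}\ell^{-5}$. After $J=O(\ell)$ steps, the triple
$$E=d^{10}\big(w_J(\mathbf s-\h)-D_J\big)\in\mathcal E$$
has norm at most $d^{-C_0}$. Proposition~\ref{prop:exact} supplies an ensemble with moment $\mathbf f+E$. Using \eqref{eq:balance} and $\sum_{j\le J}w_j=w-w_J$, we find
$$(\mathbf g+E_0-\h)+\sum_{j=1}^Jw_j(\mathbf s_j-\h)+d^{-10}(\mathbf f+E-\h)=0.$$
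Thus the mixture of these ensembles with weights proportional to $1,w_1,\dots,w_J,d^{-10}$ has moment $\h$. It consists of $O(d\ell^{12})$ nearly flat and $O(d^3\ell^{13})$ sparse unitaries, and Theorem~\ref{thm:phases} turns it into a design of the stated size.
\end{proof}

\end{document}
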